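# Localization of all unstable saddle modes in a three-dimensional elastic medium with dilute defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the saddles of a deeply supercooled liquid retain an extensive number of unstable modes, all of them localized. Finite samples cannot settle this point: the elastic interaction between unstable cores becomes long-ranged as the eigenvalue $\lambda$ approaches zero, and may delocalize a narrow band of soft modes. In this work, we show that no such band exists in a three-dimensional spring network with a small concentration of multi-well bonds. Averaging over the stationary points of the energy, we prove that the unstable spectrum reaches $\lambda=0$ and that the fraction of delocalized unstable modes is exactly zero in the thermodynamic limit. The modes are centered on defects, and their far field decays exponentially over a length at most of order $|\lambda|^{-1/2}$. The concentration below which this holds does not depend on $\lambda$. The mechanism is specific to stationary points: the determinant in their statistical weight suppresses resonances between defects.

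## I. Introduction

In mean-field models of glasses, the mode-coupling temperature $T_{\rm MCT}$ separates a regime dominated by saddles of the potential energy surface from one dominated by minima [1]. In three dimensions, saddles have unstable modes at any temperature. Coslovich, Ninarello and Berthier found numerically that these modes are localized below a mobility edge $\lambda_e$, which reaches zero near $T_{\rm MCT}$ [2]. Shimada, Coslovich, Mizuno and Ikeda then resolved the modes in space for $N=3000$ particles [3]. The localized modes sit on structural defects and decay faster than the $r^{-2}$ field of an elastic dipole. The asymptotic form of the decay was left open.

Later studies have also been numerical or phenomenological. The most unstable modes met during steepest descent, in systems of up to $128000$ particles, were fitted to an exponentially screened dipole field [4]. The localization transition has also been interpreted in terms of avalanche criticality [5].

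There is a reason to doubt that $\lambda_e$ can vanish exactly. At eigenvalue $\lambda<0$, two defects interact as $r^{-3}$ up to a screening length $|\lambda|^{-1/2}$. Levitov argued that an unscreened $r^{-3}$ coupling destroys localization in three dimensions, however weak it is [6]. This suggests that delocalized modes always survive in a narrow window below zero. The standard rigorous methods [7,8] do not exclude this, because the dilution they require grows as $\lambda\to0$. The recent theorems of Jiang and Shi on power-law hopping also stop short of the exponent 3 in three dimensions, and these authors conjecture that localization can fail there [9].

In this work, we prove that all unstable modes are nevertheless localized at the saddles of a dilute defect model. We use the fact that the disorder seen at a stationary point is weighted by the modulus of the Hessian determinant. This Kac–Rice factor is familiar from the counting of equilibria of elastic manifolds [10], and stationarity is known to deplete soft modes [11]. Here it gives the static response finite moments of order $1<p<2$, which is the range where the dipolar kernel is a bounded operator. It also correlates distant defects. We control these correlations through a bound on minors of arbitrary size, which takes the place of independence in a multiscale analysis.

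Several ingredients are borrowed. The one-bond inequality adapts the decoupling lemma of Aizenman and Molchanov [8]. Averages of Green's function determinants go back to Minami [12], and averaged Calderón–Zygmund estimates are used in homogenization [13]. The large-scale induction follows Refs. [7,14], and the passage to eigenvectors follows Simon and Wolff [15]. A single unstable bond in an elastic network was studied in Ref. [16].

Section II defines the model and collects the basic estimates. We state the theorem in Sec. III A and prove it in Secs. III B–III E. Section IV discusses its scope.

## II. Methods

### A. Model and saddle ensemble

We take unit masses on $\mathbb Z^3$, with displacements $u_x\in\mathbb R^3$ and central springs between first and second neighbors. A bond is a pair $b=(x,r)$, where $r$ is one of the nine neighbor vectors, counted up to sign. Its position is $x$, and its extension is
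$$(Du)_b=n_r\cdot(u_{x+r}-u_x),$$
where $n_r$ is the unit vector along $r$. Distances are measured in the maximum norm, and $Q(x,L)$ is the cube of radius $L$ around $x$.

Let $\Lambda$ be a cube of $N$ sites, and $\mathcal B$ the set of bonds with both ends in $\Lambda$. Each bond of $\mathcal B$ is independently a *defect* with probability $\epsilon$. The energy is
$$U=\frac12\sum_b (Du)_b^2+\sum_{b\ {\rm defect}}\Big[A_b\cos\big((Du)_b+\theta_b\big)+h_b(Du)_b\Big].\tag{1}$$
The parameters are independent. The amplitude $A_b$ is uniform on $[V/2,V]$ with $V>3$, the phase $\theta_b$ is uniform, and the prestress $h_b$ has an arbitrary probability density. The lattice outside $\Lambda$ is a harmonic matrix, and displacements vanish at infinity.

The Hessian is
$$H=D^{T}(1-v)D,$$
where $v$ is diagonal, with $v_b=A_b\cos((Du)_b+\theta_b)$ on defects and $v_b=0$ elsewhere. We write $H_0=D^TD$ and $G_\kappa=(H_0+\kappa^2)^{-1}$. The static interaction between bonds is $T=DG_0D^T$, restricted to $\mathcal B$.

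We pool the stationary points of all samples and give each the weight $z^{n_u}$, where $n_u$ is its number of unstable modes. The choice $z=1$ counts all stationary points equally, while $z<1$ favors saddles of low order. Appendix A shows that $v$ then has the law
$$\Pr(dv)\propto z^{n_u}\,|\det(1-vT)|\prod_{b\in\mathcal B}\nu(dv_b),\qquad \nu(dt)=(1-\epsilon)\,\delta_0(dt)+\epsilon\rho(t)\,dt .\tag{2}$$
The density $\rho$ is bounded, positive on $(-V,V)$ and zero outside. We denote averages under Eq. (2) by $\langle\bullet\rangle$.

Throughout, $\epsilon\le1/2$. Constants $c,C>0$ may depend on $V$ and $z$, but not on $N$, $\epsilon$ or the eigenvalue.

### B. Normal mode analysis

#### 1. Participation ratio and localization radius

Let $e_\alpha$ be orthonormal eigenvectors of $H$ with eigenvalues $\lambda_\alpha<0$. There are at most $9N$ of them, and $|\lambda_\alpha|\le\kappa_{\max}^2:=V\|D\|^2$. The participation ratio is $P_\alpha=1/\sum_y|e_\alpha(y)|^4$.

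The *localization radius* $R_\alpha$ is the smallest integer $R\ge1$ such that, for some defect $b$,
$$|e_\alpha(y)|\le\exp\big(-c_*|\lambda_\alpha|^{1/2}\,|y-b|\big)\qquad\text{whenever }|y-b|\ge R.\tag{3}$$
The constant $c_*$ is fixed in Sec. III E. If no such $R$ exists, $R_\alpha=\infty$.

#### 2. Local solutions

For $\lambda=-\kappa^2$, we call $u$ a *solution in $Q$* if $(H+\kappa^2)u=0$ at every site of $Q$. Its local amplitude is
$$m_u(y)=|\nabla u(y)|+\kappa|u(y)|,$$
where $\nabla$ collects the forward lattice differences. We write $\|\bullet\|_{s,Q}$ for the $\ell^s$ norm on $Q$. We denote by $H_Q$ the restriction of $H$ to $Q$, with the outside sites held fixed.

#### 3. Elastic estimates

We fix $p=19/10$. Two properties of the harmonic lattice are derived in Appendix B.

First, let $b_1,\dots,b_n$ be distinct bonds. Suppose that $L=1$, or that the bonds are pairwise more than $10L$ apart. Define
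$$w(y)=\min\big\{L,\ 1+\min_i|y-b_i|\big\}^{5/2}.\tag{4}$$
Then $T$, $DG_0D^T$ and $\nabla G_0D^T$ have norm at most $C$ on the weighted space $\ell^p(w)$, uniformly in $n$ and $L$.

Second, there is $c_0>0$ with the following property. If $0<\kappa\le\kappa_{\max}$, $W(y)=e^{-\mu|y-x|}$ with $0\le\mu\le c_0\kappa$, and $u=G_\kappa(D^T\sigma+F)$, then
$$\|Wm_u\|_{3/2}\le C\|W\sigma\|_{3/2}+C\kappa^{-1}\|WF\|_{3/2}.\tag{5}$$

### C. One-bond averages

Fix all bonds except $b$. Write $t=v_b$, and let $v^\circ$ be the configuration with $t=0$. Then
$$\det(1-vT)=(1-gt)\det(1-v^\circ T),\qquad g=\big[T(1-v^\circ T)^{-1}\big]_{bb}.$$
The determinants are almost surely nonzero, since they are polynomials with constant term 1. Varying $t$ changes $n_u$ by at most one. The conditional law of $t$ is therefore proportional to $|1-gt|\,\nu(dt)$, up to a factor between $c$ and $C$. We denote the conditional average by $\langle\bullet\rangle_b$.

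**Lemma 1.** The following bounds hold uniformly in the other bonds.

(a) If $\Theta=\Theta_0/(1-gt)$ with $\Theta_0$ independent of $t$, then $\langle|t\Theta|^p\rangle_b\le C\epsilon\,\langle|\Theta|^p\rangle_b$.

(b) On $t\ne0$, the conditional law has density at most $C$. Every open subinterval of $(-V,V)$ has conditional probability bounded below by a positive number that depends on the interval and on $\epsilon$.

*Proof.* For (a), keep only the atom $t=0$ in $\langle|\Theta|^p\rangle_b$. The ratio of the two averages is then at most
$$C\epsilon\int_{-V}^V|1-gt|^{1-p}\,dt .$$
The integral is bounded uniformly in $g$ because $p-1<1$.

For (b), let $I$ be an open subinterval of $(-V,V)$. The map $(a,a')\mapsto\int_I\rho(t)|a+a't|\,dt$ is a norm on $\mathbb R^2$. Hence $\int_I\rho\,|1-gt|\,dt$ is comparable to $1+|g|$, which gives both statements. ∎

Part (a) is where stationarity enters. Without the determinant, the integrand would be $|1-gt|^{-p}$, which is not integrable.

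We also use rank-one spectral averaging [15]. For a self-adjoint operator $H^\circ$, a vector $f$ and a measurable set $I$, it states that $\int dt\,(f,\mathbf 1_I(H^\circ-tff^T)f)\le|I|$. By Lemma 1(b), the modes of $H$, or of any $H_Q$, therefore obey
$$\Big\langle\mathbf 1(v_b\neq0)\sum_{\lambda_\alpha\in I}(De_\alpha)_b^2\Big\rangle_b\le C|I|\tag{6}$$
for every set $I\subset(-\infty,0)$ that does not depend on $v_b$. The eigenvalue equation gives
$$\|De_\alpha\|_2^2+|\lambda_\alpha|=\sum_bv_b(De_\alpha)_b^2\le V\sum_{b\ {\rm defect}}(De_\alpha)_b^2.\tag{7}$$
Combining the two, the modes of $H_Q$ satisfy, for any fixed $I\subset(-\infty,0)$,
$$\Big\langle\sum_{\lambda_\alpha\in I}\big(\|De_\alpha\|_2^2+|\lambda_\alpha|\big)\Big\rangle\le C|Q|\,|I|.\tag{8}$$
This bound also holds conditionally on all bonds that do not touch $Q$.

## III. Results

### A. Spatial structure of unstable modes

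**Theorem.** Fix $V>3$ and $z>0$. There are positive constants $\epsilon_0$, $c_*$, $C$, $\zeta$ and $\Delta_0$ such that the following holds for $0<\epsilon<\epsilon_0$ and every cube $\Lambda$.

(i) For $0<\Delta\le1$ and $R\ge C\Delta^{-3/5}$,
$$\big\langle\#\{\alpha:\lambda_\alpha\le-\Delta,\ R_\alpha>R\}\big\rangle\le CN\exp(-R^\zeta).$$

(ii) For every $R\ge1$,
$$\big\langle\#\{\alpha:\lambda_\alpha<0,\ R_\alpha>R\}\big\rangle\le C\big(N/R+N^{2/3}\big).$$

(iii) For every open interval $I\subset(-\Delta_0,0)$,
$$\liminf_{N\to\infty}N^{-1}\big\langle\#\{\alpha:\lambda_\alpha\in I\}\big\rangle>0.$$

Part (iii) shows that the saddles have extensive order and that there is no gap below zero. Taking $N\to\infty$ and then $R\to\infty$ in (ii), we find that the fraction of delocalized unstable modes vanishes. By (i), with probability tending to one, *every* mode with $\lambda_\alpha\le-\Delta$ has $R_\alpha\le(2\ln N)^{1/\zeta}$.

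The theorem also implies $\lambda_e=0$ in the finite-size scaling sense of Refs. [2,3]. A mode with $\lambda_\alpha\le-\Delta$ and $R_\alpha\le R$, where $R\ge C\Delta^{-3/5}$, has at least half its weight in a cube of radius $R$. Thus $P_\alpha\le CR^3$. By (i) and (iii), the mean participation ratio in any fixed interval $(-\Delta_2,-\Delta_1)$ with $0<\Delta_1<\Delta_2\le\Delta_0$ stays bounded as $N\to\infty$.

### B. Response of saddles to local dipoles

For $b_i\in\mathcal B$, let
$$\tau_i=(1-vT)^{-1}\delta_{b_i},\qquad \phi_i=G_0D^T\tau_i .$$
Then $H\phi_i=D^T\delta_{b_i}$, so $\phi_i$ is the static response of the saddle to a dipole on $b_i$.

**Lemma 2.** For $\epsilon$ small enough, and with $b_1,\dots,b_n$ and $w$ as in Eq. (4),
$$\Big\langle\sum_{y_1,\dots,y_n}\prod_jw(y_j)\,\big|\det[\nabla\phi_i(y_j)]\big|^p\Big\rangle\le C^n\,n!.\tag{9}$$
Here each $y_j$ labels a site and a tensor component. The same bound holds with $D$ in place of $\nabla$.

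*Proof.* For bonds $a_1,\dots,a_n\in\mathcal B$, let $\Psi_k(a_1,\dots,a_n)$ be the determinant whose $(j,i)$ entry is $\delta_{b_i}(a_j)$ for $j\le k$ and $\tau_i(a_j)$ for $j>k$. We use the norm
$$\|\Psi\|^p=\Big\langle\sum_{a_1,\dots,a_n}\prod_jw(a_j)\,|\Psi|^p\Big\rangle .$$
Since $w(b_i)=1$, we have $\|\Psi_n\|^p=n!$.

All these norms are finite. Each $\Psi_k$ is zero or, up to sign, a minor of $(1-vT)^{-1}$. It is thus a polynomial divided by $\det(1-vT)$. Moreover, a nonzero polynomial that is affine in each variable has an integrable power $1-p>-1$, as one sees by integrating one variable at a time.

Let $\Theta_k$ be the result of applying $T$ to the $k$th argument of $\Psi_{k-1}$. This replaces row $k$ by $(T\tau_i)(a_k)$. The equation $\tau_i=\delta_{b_i}+vT\tau_i$ gives
$$\Psi_{k-1}=\Psi_k+v_{a_k}\Theta_k .$$

We now vary $t=v_a$, with $a=a_k$, and mark values at $t=0$ by a circle. The resolvent identity yields
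$$\tau_i=\tau_i^\circ+t\,(T\tau_i)(a)\,(1-v^\circ T)^{-1}\delta_a,\qquad (T\tau_i)(a)=\frac{(T\tau_i^\circ)(a)}{1-gt}.$$
In $\Theta_k$, each row $j>k$ thus changes by a multiple of row $k$, and row $k$ is divided by $1-gt$. Therefore $\Theta_k=\Theta_k^\circ/(1-gt)$.

Lemma 1(a) and the weighted bound on $T$ now give
$$\|\Psi_{k-1}\|\le\|\Psi_k\|+(C\epsilon)^{1/p}\|\Theta_k\|\le\|\Psi_k\|+C\epsilon^{1/p}\|\Psi_{k-1}\|.$$
For small $\epsilon$, it follows that $\|\Psi_{k-1}\|\le2\|\Psi_k\|$, and hence $\|\Psi_0\|^p\le2^{pn}n!$. Applying $\nabla G_0D^T$, or $DG_0D^T$, to each argument of $\Psi_0$ proves the lemma. ∎

As a first consequence, defects remain dilute at the saddles. For distinct bonds,
$$\Pr(b_1,\dots,b_n\text{ are all defects})\le(C\epsilon)^n.\tag{10}$$
To see this, compare each configuration with the one in which these $n$ values of $v$ are set to zero. The ratio of the determinants is $\det(1-t\Gamma)$, where $t$ is the diagonal matrix of the $n$ values and $\Gamma_{ji}=(D\phi_i)_{b_j}$ is evaluated in the latter configuration. The probability is thus at most $(C\epsilon)^n\sum_SV^{|S|}\langle|\det\Gamma_S|\rangle$, where the sum runs over the principal minors. By Lemma 2 with $L=1$ and antisymmetry, $\langle|\det\Gamma_S|\rangle\le C^{|S|}$.

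We next use the static response to control solutions at $\lambda=-\kappa^2$. We call a bond $b$ *$L$-resonant* if some solution $u$ in $Q(b,L)$ has
$$|(Du)_b|>L^{-1/20}\,\|m_u\|_{3/2,\,Q(b,L)} .$$

**Lemma 3.** Let $100\le L\le1/\kappa$, and let $b_1,\dots,b_n\in\mathcal B$ be pairwise more than $10L$ apart. The probability that all of them are $L$-resonant is at most $(CL^{-7/2})^n$.

*Proof.* Consider first one of the bonds, $b$, and a solution $u$ in $Q=Q(b,L)$. Take a cutoff $\chi$ that equals 1 on $Q(b,L/2)$, vanishes outside $Q(b,3L/4)$, and obeys $|\nabla\chi|\le C/L$. A tilde denotes subtraction of the mean over $Q$. Set $f=\chi\tilde u$. Since $H$ annihilates constants, every field $\phi$ satisfies
$$(\phi,Hf)=-\kappa^2(\chi\tilde\phi,u)+\sum_{a=(y,r)}(1-v_a)(\chi_{y+r}-\chi_y)\Big[(D\phi)_a\,n_r\cdot\tilde u_{y+r}-(Du)_a\,n_r\cdot\tilde\phi_{y+r}\Big].$$

We use the Poincaré–Sobolev inequalities on $Q$:
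$$\|\tilde\phi\|_{3/2}\le C\|\nabla\phi\|_1,\qquad \|\tilde u\|_3\le C\|\nabla u\|_{3/2},\qquad \|u\|_3\le C\big(\|\nabla u\|_{3/2}+L^{-1}\|u\|_{3/2}\big).$$
They bound the first term by $C(\kappa^2+\kappa/L)\|\nabla\phi\|_{1,Q}\|m_u\|_{3/2,Q}$.

The sum over $a$ involves only sites well inside the shell $S=Q\setminus Q(b,L/4)$. Cover these sites by a bounded number of cubes of radius $L/10$ contained in $S$. The third inequality, applied on each cube, bounds the $\ell^3$ norm of $\tilde\phi$ there by $C(\|\nabla\phi\|_{3/2,S}+L^{-1}\|\nabla\phi\|_{1,Q})$. Using $\kappa L\le1$, we obtain
$$\begin{aligned}|(\phi,Hf)|&\le CL^{-2}\big(\|\nabla\phi\|_{1,Q}+L\|\nabla\phi\|_{3/2,S}\big)\|m_u\|_{3/2,Q}\\&\le CL^{-2+2/19}\,\|w^{1/p}\nabla\phi\|_{p,Q}\,\|m_u\|_{3/2,Q}.\end{aligned}\tag{11}$$
The second line is Hölder's inequality. Both terms produce the exponent $[3(p-1)-5/2]/p=2/19$.

Suppose now that all the $b_j$ are resonant, with solutions $u_j$ in $Q_j=Q(b_j,L)$ and cutoff fields $f_j$. The matrix
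$$(\phi_i,Hf_j)=(Df_j)_{b_i}=\delta_{ij}\,(Du_j)_{b_j}$$
is diagonal. By Eq. (11) and duality, $(\phi,Hf_j)=\sum_{y\in Q_j}k_j(y)\nabla\phi(y)$ for some field $k_j$ with
$$\|w^{-1/p}k_j\|_{p/(p-1)}\le CL^{-2+2/19}\|m_{u_j}\|_{3/2,Q_j}.$$
Expanding the determinant and applying Hölder's inequality, we find
$$\prod_j|(Du_j)_{b_j}|\le X\prod_jCL^{-2+2/19}\|m_{u_j}\|_{3/2,Q_j},$$
where
$$X^p=\sum_{y_1\in Q_1,\dots,y_n\in Q_n}\prod_jw(y_j)\,\big|\det[\nabla\phi_i(y_j)]\big|^p .$$
The cubes are disjoint. By antisymmetry, $X^p$ is therefore at most $1/n!$ times the sum in Eq. (9), and $\langle X^p\rangle\le C^n$. Resonance forces $X>(L^{2-2/19-1/20}/C)^n$. Markov's inequality concludes the proof, since $p\,(2-2/19-1/20)=3.505$. ∎

The exponent $7/2$ exceeds the dimension. A large cube is therefore unlikely to contain even one bond that is resonant at its own scale.

### C. Sparseness of resonant defects

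Fix $\kappa\in(0,\kappa_{\max}]$. Let $\eta=1/100$ and $\xi=\max(1/\kappa,\xi_0)$. Define scales by $L_{k+1}=L_k^{1+\eta}$, choosing $L_0\in[\xi_0,\xi_0^{1+\eta})$ and $K\ge0$ so that $L_K=\xi$. We first take $\xi_0$ large, and then $\epsilon_0$ small. Neither choice depends on $\kappa$.

Let $Z_0$ be the set of defects. For $0\le k\le K$, call $b\in Z_k$ *crowded* if $Q(b,2L_k)$ contains more than $L_k^{1/20}$ bonds of $Z_k$. Let $Z_{k+1}$ consist of the bonds of $Z_k$ that are crowded or $L_k$-resonant.

**Lemma 4.** For $0\le k\le K$, and bonds pairwise more than $10L_k$ apart,
$$\Pr(b_1,\dots,b_n\in Z_{k+1})\le L_k^{-3.3\,n}.$$

*Proof.* Fix an integer $q$ with $(1+\eta)^q\ge240$. For $k<q$, the scale $L_k$ is bounded in terms of $\xi_0$, and the claim follows from Eq. (10) when $\epsilon_0$ is small. For $k\ge q$ we have $L_k\le\xi=1/\kappa$, and we argue by induction.

Put $M=\lceil L_k^{1/(40q)}\rceil$. Suppose that $b$ is crowded, and let $A=Z_k\cap Q(b,2L_k)$. We claim that, for some $j$ with $k-q<j\le k$, a cube of radius $10L_j$ contains $M$ bonds of $A$ that are pairwise more than $10L_{j-1}$ apart.

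Otherwise, at each of these levels, the part of $A$ in any cube of radius $10L_j$ is covered by $M$ cubes of radius $10L_{j-1}$. This gives
$$|A|\le CM^qL_{k-q}^3\le CL_k^{1/40+1/80}<L_k^{1/20},$$
which contradicts crowding.

The $M$ bonds belong to $Z_j$ and can be placed in at most $CL_k^3(CL_j^3)^M$ ways. Those attached to different $b_i$ are also more than $10L_{j-1}$ apart, so the induction hypothesis applies to all of them jointly. The probability that $n'$ given bonds $b_i$ are crowded with the same $j$ is thus at most
$$\big[CL_k^3\,(CL_j^3L_{j-1}^{-3.3})^M\big]^{n'}\le\big[CL_k^3e^{-M}\big]^{n'},$$
because $3(1+\eta)<3.3$.

If all $n$ bonds lie in $Z_{k+1}$, then either $0.95n$ of them are resonant, or $n/(20q)$ of them are crowded with the same $j$. By Lemma 3, the probability is at most
$$2^n\big(CL_k^{-7/2}\big)^{0.95n}+q\,2^n\big(CL_k^3e^{-M}\big)^{n/(20q)} .$$
Since $0.95\times3.5=3.325$, this is below $L_k^{-3.3n}$ for large $\xi_0$. ∎

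### D. Decay beyond the screening length

For $k>K$, define rates by
$$\mu_{K+1}=\frac{c_0}{2\xi},\qquad \mu_{k+1}=\mu_k\big(1-L_k^{-\eta/3}\big).$$
For large $\xi_0$, they all exceed $c_0/(4\xi)$. A site $x$ is *$k$-good* if every solution in $Q(x,L_k)$ satisfies
$$|u(x)|\le e^{-\mu_kL_k}\max_{Q(x,L_k+1)}|u| .$$
Otherwise it is *$k$-bad*.

**Lemma 5.** If $Q(x,L_{K+1})$ contains no bond of $Z_{K+1}$, then $x$ is $(K+1)$-good.

*Proof.* Write $L=L_{K+1}$. Take a solution in $Q(x,L)$, normalized so that its maximum on $Q(x,L+1)$ is 1, and set it to zero outside the latter cube. The resulting field obeys
$$u=G_\kappa(D^TvDu+F),$$
where $|F|\le C$ and $F$ is supported at distances between $L$ and $L+2$ from $x$. Let $W(y)=e^{-c_0|y-x|/\xi}$.

Every defect $b$ in $Q(x,L-\xi)$ belongs to $Z_k\setminus Z_{k+1}$ for some $k\le K$. It is not $L_k$-resonant, so
$$|(Du)_b|^{3/2}\le L_k^{-3/40}\sum_{y\in Q(b,L_k)}m_u(y)^{3/2}.$$
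None of these bonds is crowded, so for each $k$ a site lies in at most $L_k^{1/20}$ such cubes. Moreover, $W$ varies by a bounded factor on each cube. These defects therefore contribute at most
$$C\sum_kL_k^{-1/40}\,\|Wm_u\|_{3/2}^{3/2}$$
to $\|WvDu\|_{3/2}^{3/2}$. The sum over $k$ tends to zero as $\xi_0\to\infty$, so this part can be absorbed into the left side of Eq. (5).

On the remaining defects, and on the support of $F$, we have $W\le Ce^{-c_0L/\xi}$. Equation (5) and $1/\kappa\le L$ then give
$$|u(x)|\le\kappa^{-1}\|Wm_u\|_{3/2}\le CL^4e^{-c_0L/\xi}.$$
Since $L/\xi=L^{\eta/(1+\eta)}$, the right side is at most $e^{-\mu_{K+1}L}$ for large $\xi_0$. ∎

**Lemma 6.** For $k>K$, any given site is $(k+1)$-bad with probability at most $\exp(-L_k^{\eta/5})$.

*Proof.* Let $\mathcal E_k(x)$ be the event that $Q(x,L_k)$ contains a $k$-bad site. We prove by induction that, for centers pairwise more than $10L_k$ apart,
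$$\Pr\Big(\bigcap_{i=1}^n\mathcal E_k(x_i)\Big)\le\pi_k^n,\qquad \pi_{K+1}=L_{K+1}^{-1/4},\qquad \pi_{k+1}=\exp(-L_k^{\eta/5}).\tag{12}$$
Note that $\pi_k\le L_k^{-1/4}$ for all $k>K$. For $k=K+1$, Lemmas 4 and 5 give the bound $(CL_{K+1}^3L_K^{-3.3})^n=(CL_K^{-0.27})^n$, which suffices.

Put $J=\lceil L_k^{\eta/2}\rceil$. We first show that a site $x$ is $(k+1)$-good under two conditions:

(A) $\|(H_{Q(x,r)}+\kappa^2)^{-1}\|\le\exp(L_k^{\eta/4})$ for all integers $0\le r\le L_{k+1}$.

(B) $Q(x,L_{k+1})$ does not contain $J$ sites that are $k$-bad and pairwise more than $20L_k$ apart.

By (B), the bad sites occur at no more than $CJL_k$ distinct distances from $x$. For a solution $u$ in $Q(x,L_{k+1})$, let $f(r)=\max_{Q(x,r)}|u|$. Consider any other distance $r$ with $1\le r\le L_{k+1}-L_k$. All sites at that distance are good, and (A) controls the interior in terms of them. Hence
$$f(r)\le CL_{k+1}\exp\big(L_k^{\eta/4}-\mu_kL_k\big)\,f(r+L_k+1).$$
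Moving outwards and skipping the bad distances, we can use this inequality at least $(L_{k+1}-CJL_k)/(L_k+1)$ times. Since $\mu_kL_k\ge(c_0/4)L_k^{\eta/(1+\eta)}$, the resulting rate is at least $\mu_k(1-CL_k^{-\eta/2})\ge\mu_{k+1}$.

Thus $\mathcal E_{k+1}(x_i)$ requires a failure of (A) or (B) at some site of $Q(x_i,L_{k+1})$.

A failure of (A) depends only on the bonds touching $Q(x_i,2L_{k+1})$. By Eq. (8) and a union bound, its probability given all other bonds is at most
$$CL_{k+1}^7\,\kappa^{-2}\exp(-L_k^{\eta/4})\le CL_k^{10}\exp(-L_k^{\eta/4}).$$
These bounds multiply for different $i$.

A failure of (B) implies $\mathcal E_k$ at $J$ points of a grid of spacing $\lfloor L_k\rfloor$, pairwise more than $10L_k$ apart. There are at most $CL_k^{3\eta}$ relevant grid points. By Eq. (12) at level $k$, each such failure costs a factor $(CL_k^{3\eta-1/4})^J\le e^{-J}$, jointly for different $i$.

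At least $n/2$ of the failures are of the same type. The probability at level $k+1$ is therefore at most
$$2^{n+1}\max\big\{CL_k^{10}e^{-L_k^{\eta/4}},\ e^{-J}\big\}^{n/2}\le\pi_{k+1}^n. \qquad ∎$$

### E. From local solutions to normal modes

*Proof of part (i).* Set $c_*=c_0/[12\max(1,\xi_0\kappa_{\max})]$, so that $\mu_k/3\ge c_*\kappa$. For $\lambda=-\kappa^2$, let $\mathcal N(b,\lambda,R)$ be the following event. There is a bounded field $u$ that solves $(H-\lambda)u=0$ except at the two ends of $b$, and
$$|u(y)|>e^{-c_*\kappa|y-b|}\,\|u\|_\infty\qquad\text{for some }y\text{ with }|y-b|\ge R .$$
This event does not depend on $v_b$.

Let $R\ge L_{K+3}$. For $|y-b|\ge R$, choose $k\ge K+2$ with $L_{k+1}\le|y-b|<L_{k+2}$. Suppose that all sites in $Q(b,2L_{k+2})$ are $k$-good. Starting from $y$, we can apply the defining inequality $\lfloor|y-b|/(2L_k+2)\rfloor$ times without meeting $b$. This gives $|u(y)|\le e^{-\mu_k|y-b|/3}\|u\|_\infty$. By Lemma 6,
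$$\Pr\big(\mathcal N(b,\lambda,R)\big)\le\sum_{k:\,L_{k+2}>R}CL_{k+2}^3\exp(-L_{k-1}^{\eta/5})\le C\exp(-R^{\eta/6}).$$
Since $L_{K+3}\le\xi^{1.04}$, the condition on $R$ holds for all $\lambda\le-\Delta$ once $R\ge C\Delta^{-3/5}$.

If $R_\alpha>R$, then $\mathcal N(b,\lambda_\alpha,R)$ occurs for every defect $b$. By Eq. (7), a mode with $\lambda_\alpha\le-\Delta$ has $\sum_{b\ \rm defect}(De_\alpha)_b^2\ge\Delta/V$. We apply Eq. (6) to the set of $\lambda\in[-\kappa_{\max}^2,-\Delta]$ for which $\mathcal N(b,\lambda,R)$ occurs. This yields
$$\big\langle\#\{\alpha:\lambda_\alpha\le-\Delta,\ R_\alpha>R\}\big\rangle\le\frac C\Delta\sum_{b\in\mathcal B}\int_{-\kappa_{\max}^2}^{-\Delta}\Pr\big(\mathcal N(b,\lambda,R)\big)\,d\lambda .$$
Since $1/\Delta\le R^{5/3}$, part (i) follows with $\zeta=\eta/7$. ∎

*Proof of part (ii).* Decoupling $\Lambda$ from its complement is a perturbation of rank at most $CN^{2/3}$, and the complement has no unstable modes. The numbers of eigenvalues of $H$ and $H_\Lambda$ in $[-\Delta,0)$ thus differ by at most $CN^{2/3}$. Let $n$ be the number for $H_\Lambda$.

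The Fourier transforms of these $n$ modes satisfy $\sum_\alpha|\hat e_\alpha(k)|^2\le3N$ by Bessel's inequality, and this sum averages to $n$ over the Brillouin zone. The symbol of $H_0$ is at least $c|k|^2$, so filling the lowest wave vectors gives
$$\sum_\alpha\|De_\alpha\|_2^2\ge c\,n^{5/3}N^{-2/3}.$$
By Eq. (8), the average of the left side is at most $CN\Delta$. Jensen's inequality then gives $\langle n\rangle\le CN\Delta^{3/5}$. We choose $\Delta=(C/R)^{5/3}$ and add the bound (i). For bounded $R$, the claim is trivial. ∎

*Proof of part (iii).* The symbol of $DG_0D^T$ is a projector of rank 3 in a nine-dimensional space. Hence $T_{bb}\ge1/3>1/V$ for some bond direction. A single defect in that direction has the mode $G_\kappa D^T\delta_b$, with eigenvalue $-\kappa^2$, when
$$v_b\,(DG_\kappa D^T)_{bb}=1 .$$
By continuity, every $\lambda\in(-\Delta_0,0)$ arises in this way for some $v_b\in(0,V)$, provided $\Delta_0$ is small.

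Choose $\lambda\in I$ and $\delta>0$ with $[\lambda-\delta,\lambda+\delta]\subset I$, and truncate the corresponding mode to a large cube. The truncated field obeys $\|(H-\lambda)u\|_2\le\delta\|u\|_2$ whenever $v$ is close enough to the single-defect configuration on the bonds touching that cube. By Lemma 1(b), this event has probability bounded below, uniformly in $N$ and in the position of the cube inside $\Lambda$.

Take a number proportional to $N$ of separated translates of the cube. Both the fields and their images under $H-\lambda$ have disjoint supports. The number of eigenvalues in $I$ is therefore at least the number of cubes in which the event occurs. ∎

## IV. Conclusions

We have shown that the low-temperature picture inferred from simulations in Refs. [2,3] is realized exactly in a three-dimensional model with acoustic phonons and long-range elasticity. At a fixed small concentration of defects, the saddles have extensive order and no gap below zero, yet their mobility edge is zero. The modes are attached to defects, and their far field decays exponentially. This supports the exponential cutoff used as a fit in Ref. [4], and bounds its length by $C|\lambda|^{-1/2}$. The power $1/2$ is already attained by a single defect, whose mode has a Fourier transform with a pole at an imaginary wave vector of order $|\lambda|^{1/2}$.

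The mechanism can be summarized heuristically. A screening volume contains of order $|\lambda|^{-3/2}$ bonds. For independent stiffnesses, a fraction of order $|\lambda|$ of them would be resonant, so the number of resonances per screening volume would diverge. The determinant reduces this fraction to order $\lambda^2$, and the number then tends to zero. This is consistent with the depletion of the spectrum of true stationary points near $\lambda=0$ [2]. It is also consistent with the absence of a similar transition in instantaneous normal modes [2,17], whose weight contains no determinant.

The theorem has definite limits. It concerns the lattice energy (1) and the pooled ensemble (2). It does not cover the ternary mixture of Ref. [3], the optimization protocol used there, or quasi-saddles. The threshold $\epsilon_0$ obtained from the proof is very small, and the bound on the localization radius is not expected to be optimal. We have not addressed the delocalized phase or the fractal dimension at a nonzero mobility edge. Proving that such a phase appears at higher concentration would establish the localization transition itself.

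## Appendix A: Distribution of the Hessian at stationary points

Fix the set of defects. The stationarity condition is $H_0u=D^T\sigma$, where $\sigma$ vanishes off the defects and, on them,
$$\sigma_b=A_b\sin\big((Du)_b+\theta_b\big)-h_b .$$
The only solution of $H_0u=D^T\sigma$ that vanishes at infinity is $u=G_0D^T\sigma$. Stationary points therefore correspond one-to-one to solutions of
$$h_b=h_b(\sigma):=A_b\sin\big((T\sigma)_b+\theta_b\big)-\sigma_b .$$
The Jacobian of this map has modulus $|\det(1-vT)|$. Let $\varrho$ be the density of $h_b$, and let $\mathbb E$ denote the average over the parameters. For any bounded function $\Phi$, the change-of-variables (area) formula gives
$$\mathbb E\sum_{\rm stationary\ points}\Phi(v)=\mathbb E_{A,\theta}\int d\sigma\,\Phi(v)\,|\det(1-vT)|\prod_b\varrho\big(h_b(\sigma)\big).$$
At fixed $\sigma$, we shift each uniform phase by $-(T\sigma)_b$. Then $v_b=A_b\cos\theta_b$ no longer depends on $\sigma$, and $\int d\sigma_b\,\varrho(A_b\sin\theta_b-\sigma_b)=1$. Averaging over the set of defects and including $z^{n_u}$ gives Eq. (2), with
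$$\rho(t)=\frac{2}{\pi V}\int_{\max(V/2,|t|)}^V\frac{dA}{\sqrt{A^2-t^2}},\qquad |t|<V .$$
This density is bounded and positive.

## Appendix B: Estimates for the harmonic lattice

The symbol of $H_0$ is
$$\hat H_0(k)=\sum_r4\sin^2(k\cdot r/2)\,n_rn_r^T .$$
Suppose that $k_1\ne0$ and that a vector $a$ is annihilated by $\hat H_0(k)$. The first-neighbor terms force $a_1=0$, and $k_j=0$ whenever $a_j\neq0$. The second-neighbor term joining directions 1 and $j$ then forces $a_j=0$. The same argument applies to the quadratic part at small $k$. Hence $c|k|^2\le\hat H_0(k)\le C|k|^2$.

Shift $k$ by an imaginary vector of length $2c_0\kappa$. This changes $\hat H_0$ by at most $Cc_0\kappa(|k|+\kappa)$. For small $c_0$, the shifted symbol of $\nabla^jG_\kappa$ thus has derivatives of order $l$ bounded by $C(|k|+\kappa)^{j-2-l}$. After integration by parts, a dyadic shell $|k|+\kappa\sim s$ contributes at most $Cs^{1+j}\min\{1,(s|x|)^{-5}\}$. Summing over the shells, we obtain
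$$|\nabla^jG_\kappa(x)|\le C(1+|x|)^{-1-j}e^{-2c_0\kappa|x|},\qquad 0\le j\le3,\quad 0\le\kappa\le\kappa_{\max}.\tag{B1}$$

We use the weighted Calderón–Zygmund theorem [18] in the following form. Let a convolution operator on $\mathbb Z^3$ be bounded on $\ell^2$, with kernel $O((1+|x|)^{-3})$ and kernel differences $O((1+|x|)^{-4})$. Then it is bounded on $\ell^s(w)$ for $1<s<\infty$, with a norm controlled by these constants, by $s$, and by
$$\sup_{\text{cubes}}\ ({\rm mean\ of\ }w)\,({\rm mean\ of\ }w^{-1/(s-1)})^{s-1}.$$
By Eq. (B1) and the boundedness of their symbols, the theorem applies to $\nabla G_\kappa D^T$ and $DG_\kappa D^T$, uniformly in $\kappa$.

Consider the weight (4) on a cube of side $\ell$ at distance $d$ from the $b_i$, and put $r=\min(L,1+\ell+d)$. Then $w\le Cr^{5/2}$ on the cube. The mean of $w^{-10/9}$ is at most $Cr^{-25/9}$, because $25/9<3$ and the $b_i$ are more than $10L$ apart. The supremum above is thus bounded for $s=p$. For $L=1$, the weight is constant. This proves the first estimate of Sec. II B 3.

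For Eq. (5), conjugation by $W$ changes the kernel of $\nabla G_\kappa D^T$ by at most $C\kappa(1+|x|)^{-2}e^{-c_0\kappa|x|}$. This has a bounded sum, and the unweighted operator is bounded on $\ell^{3/2}$. The conjugated kernel of $\kappa G_\kappa D^T$ obeys the same summable bound. Finally, the conjugated kernels of $\nabla G_\kappa$ and $\kappa G_\kappa$ have sums at most $C/\kappa$. Young's inequality gives Eq. (5).

## References

[1] A. Cavagna, Phys. Rep. **476**, 51 (2009).

[2] D. Coslovich, A. Ninarello, and L. Berthier, SciPost Phys. **7**, 077 (2019).

[3] M. Shimada, D. Coslovich, H. Mizuno, and A. Ikeda, arXiv:2009.07972.

[4] M. Shimada, K. Shiraishi, H. Mizuno, and A. Ikeda, arXiv:2111.11681.

[5] N. Oyama, Y. Hara, T. Kawasaki, and K. Kim, arXiv:2604.03580.

[6] L. S. Levitov, Phys. Rev. Lett. **64**, 547 (1990).

[7] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983); H. von Dreifus and A. Klein, *ibid.* **124**, 285 (1989).

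[8] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[9] H. Jiang and Y. Shi, arXiv:2612.05335.

[10] Y. V. Fyodorov, P. Le Doussal, A. Rosso, and C. Texier, Ann. Phys. **397**, 1 (2018).

[11] V. Gurarie and J. T. Chalker, Phys. Rev. B **68**, 134207 (2003).

[12] N. Minami, Commun. Math. Phys. **177**, 709 (1996).

[13] M. Duerinckx and F. Otto, Stoch. PDE: Anal. Comput. **8**, 625 (2020).

[14] V. Chulaevsky, arXiv:1102.5059.

[15] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[16] M. Shimada, H. Mizuno, and A. Ikeda, arXiv:2009.00201.

[17] V. I. Clapa, T. Kottos, and F. W. Starr, J. Chem. Phys. **136**, 144504 (2012).

[18] R. R. Coifman and C. Fefferman, Studia Math. **51**, 241 (1974). For spaces of homogeneous type, which include $\mathbb Z^3$, see T. C. Anderson and W. Damián, arXiv:1401.2061.
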